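\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{Erd\H{o}s--P\'osa}

\title{A Short Proof of the Tight \ep{} Bound\\ for Planar Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be planar. Cames van Batenburg, Huynh, Joret, and Raymond proved that a graph without $k$ disjoint $H$-minors can be made $H$-minor free by deleting $ck\log k$ vertices, where $c$ depends only on $H$. We give a short proof of this theorem. Its only external ingredient is the fact that $H$-minor free graphs have bounded treewidth. The proof also shows that $c$ can be taken polynomial in the size of $H$, which answers a question of those authors.
\end{abstract}

\section{Introduction}

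Erd\H{o}s and P\'osa~\cite{EP} showed in 1965 that if a graph does not have $k$ disjoint cycles, then $O(k\log k)$ vertices suffice to meet all of its cycles. A graph has a cycle exactly when it has a triangle as a minor, and we are concerned here with replacing the triangle by an arbitrary planar graph.

An \emph{$H$-model} in a graph $G$ consists of pairwise disjoint, non-empty, connected sets of vertices of $G$, one for each vertex of $H$, such that the sets of adjacent vertices of $H$ are joined by an edge of $G$. These sets are its \emph{branch sets}. When speaking of the size of a model, or of the sets it meets, we identify it with the union of its branch sets. We write $\nu_H(G)$ for the largest number of disjoint $H$-models in $G$, and $\tau_H(G)$ for the least number of vertices meeting all $H$-models in $G$.

Robertson and Seymour~\cite{RS} proved that $\tau_H$ is bounded by a function of $\nu_H$ precisely when $H$ is planar. Chekuri and Chuzhoy~\cite{CC13} obtained a function that is linear up to a polylogarithmic factor. The optimal factor was found by Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR}, who proved the first assertion of the following theorem.

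\begin{theorem}[Main theorem]\label{thm:main}
For every planar graph $H$ there is a constant $c=c(H)$ such that every graph $G$ satisfies
\[
\tau_H(G)\le c\,\nu_H(G)\log(\nu_H(G)+1).
\]
Moreover, $c$ can be bounded by a polynomial in $|V(H)|$.
\end{theorem}

The logarithm is necessary whenever $H$ has a cycle, as witnessed by graphs of logarithmic girth and linear treewidth; see~\cite{CHJR}. The constant obtained in~\cite{CHJR} was not known to be computable, and the second assertion answers a question raised there.

The proof in~\cite{CHJR} develops a theory of grid-like objects called orchards, with a sequence of separation and packing lemmas, in order to find either a small model or a large part of the graph with a small boundary. Besides the Grid Minor Theorem, it relies on bramble duality, on a theorem about small minors in dense graphs~\cite{FJTW}, on a theorem for replacing parts with a small boundary~\cite{FJW}, and on a polynomial bound, derived from kernelization, for the size of minor-minimal graphs with a given value of $\tau_H$~\cite{FLMS}. We know of no other proof for general $H$. Short proofs exist for cycles and long cycles, for instance by ball packing~\cite{CJU}. Recently, Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} combined sparsity arguments with the replacement method to prove an induced version of the theorem of Robertson and Seymour, without aiming at a tight bound.

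Our proof consists of one extremal choice and one exchange step, supported by a few elementary lemmas. It needs no orchards, no replacement, and no kernelization. The only result that we use without proof is the Grid Minor Theorem, and we apply it only to minors on $|V(H)|$ vertices, so it plays no part in the dependence on $\nu_H(G)$.

\section{Consequences}

The bound on $c$ yields the following decomposition result.

\begin{corollary}\label{cor:tw}
There is a polynomial $s$ such that, for all integers $r,k\ge1$, treewidth at least $s(r)\,k\log(k+1)$ forces $k$ disjoint subgraphs of treewidth at least $r$.
\end{corollary}

This was known with a polynomial $s$ and a higher power of the logarithm~\cite{CC13}, and with a single logarithm and no explicit bound on $s$~\cite{CHJR}. Like the proof in~\cite{CHJR}, ours also recovers the linear bound in proper minor-closed classes.

\begin{corollary}[Fomin, Saurabh, and Thilikos~\cite{FST}]\label{cor:linear}
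For every planar graph $H$ and integer $p\ge1$ there is a constant $c'$ such that $\tau_H(G)\le c'\nu_H(G)$ for all $K_p$-minor free graphs $G$.
\end{corollary}

Both corollaries are proved in Section~\ref{sec:cor}. We do not discuss the algorithmic results of~\cite{CHJR}.

\section{Outline of the proof}

Graphs are finite and simple, $H$ has at least one vertex, and logarithms are in base $2$. The numbers of vertices and edges of $G$ are denoted by $|G|$ and $\|G\|$. For a set or subgraph $C$, we write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$.

Say that a set $Y\subseteq V(G)$ \emph{guards} an $H$-model $M$ if every $H$-model in $G$ that meets $M$ also meets $Y$. A graph need not have a small model, but it turns out that some model always has a small guard.

\begin{theorem}[Main technical theorem]\label{thm:tech}
For every connected planar graph $H$ there is a constant $\sigma\ge1$, bounded by a polynomial in $|H|$, with the following property. Every graph $G$ with $\tau:=\tau_H(G)\ge1$ has an $H$-model that is guarded by a set of at most $\sigma\log(2\tau)$ vertices.
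\end{theorem}

To prove this, we fix a large constant $K$ and take a smallest set $Z$ such that each component of $G-Z$ is $H$-minor free and has at most $K$ neighbors. We then contract these components. If the resulting graph contains a dense graph, possibly with every edge subdivided once, then it has a model on $O(\log\tau)$ vertices. Each of these vertices contributes at most $K$ vertices to a guard.

Otherwise, counting gives a set $T\subseteq Z$ of size at most $K$ that is joined, by edges or through components, to only $O(|T|)$ vertices of $Z$. The essential point is that the implied constant does not depend on $K$. If the region around $T$ contains a model, then this model has a guard of constant size. If not, the region has bounded treewidth. We can then cut it more economically than $T$ does, contrary to the choice of $Z$.

Removing one model at a time, by a dichotomy between dense and sparse contractions, is the strategy of~\cite{CHJR} and of its predecessor on wheels~\cite{Wheels}. The set $Z$ gives a form of protrusion decomposition~\cite{Meta,FLMS}, and the exchange step is related to the way Gupta et al.~\cite{Gupta} use separators in graphs of bounded treewidth to improve a deletion set. The sources of the lemmas are indicated where they appear.

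After the preliminaries, Section~\ref{sec:deduce} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:tech}. Sections~\ref{sec:dense} and~\ref{sec:sparse} treat the two sides of the dichotomy, and Section~\ref{sec:proof} proves Theorem~\ref{thm:tech}.

\section{Preliminaries}

If $F$ is a minor of $G$, then $\tau_H(F)\le\tau_H(G)$. Indeed, given an $F$-model in $G$ and a set $X$ meeting all $H$-models of $G$, it suffices to delete the vertices of $F$ whose branch sets meet $X$.

We use the standard notions of tree-decomposition and treewidth, and the Grid Minor Theorem in the following form.

\begin{theorem}[Robertson and Seymour~\cite{RS}; Chekuri and Chuzhoy~\cite{CC16}]\label{thm:grid}
For every $h\ge1$ there is a positive integer $w(h)$ such that, for every planar graph $H$ on $h$ vertices, all $H$-minor free graphs have treewidth less than $w(h)$. Moreover, $w(h)$ can be bounded by a polynomial in $h$.
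\end{theorem}

The second sentence is needed only to make our constants polynomial. The next lemma is well known; see~\cite[Section~8]{RS}.

\begin{lemma}\label{lem:tree}
Let $m\ge1$, and let $\mathcal A_1,\dots,\mathcal A_m$ be families of non-empty connected vertex sets in a graph of treewidth less than $w$. Then either there are pairwise disjoint sets $A_1\in\mathcal A_1,\dots,A_m\in\mathcal A_m$, or some set of at most $(m-1)w$ vertices meets all members of one of the families.
\end{lemma}

\begin{proof}
This is clear if a family is empty or $m=1$. Otherwise, root a tree-decomposition whose bags have size at most $w$. For each member $A$ of a family, the nodes whose bags meet $A$ form a subtree. Choose $A$ so that the top node of this subtree is as deep as possible, say $A\in\mathcal A_m$, and let $B$ be the bag at that node. If a member of any family meets $A$, then its subtree meets that of $A$ and reaches at least as high, so this member meets $B$.

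Apply induction to the members of $\mathcal A_1,\dots,\mathcal A_{m-1}$ that avoid $B$. In the first outcome add $A$ to the disjoint sets, and in the second add $B$ to the set of vertices.
\end{proof}

\section{From guarded models to the main theorem}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:tech}]
Put $h:=|H|$, $k:=\nu_H(G)$, and $\tau:=\tau_H(G)$. We may assume that $k\ge1$.

Suppose first that $H$ is connected. Start with $G_1:=G$. As long as $G_i$ has an $H$-model, take a model $M_i$ in $G_i$ and a guard $Y_i$ as in Theorem~\ref{thm:tech}, and put $G_{i+1}:=G_i-M_i$. The models $M_i$ are disjoint, so there are at most $k$ of them. Every $H$-model of $G$ meets some $M_i$. For the least such $i$ it is a model in $G_i$, and thus it meets $Y_i$. Hence
\begin{equation}\label{eq:tau}
\tau\le\sigma k\log(2\tau).
\end{equation}
Since $\log(2\tau)\le2\sqrt\tau$, this implies $\tau\le4\sigma^2k^2$. Substituting into~\eqref{eq:tau}, we get
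\[
\tau\le\sigma k\log(8\sigma^2k^2)\le\sigma(5+2\log\sigma)\,k\log(k+1).
\]

If $H$ is disconnected, we argue as in~\cite{CHJR}. Add edges to $H$ to obtain a connected planar graph $H'$. As $\nu_{H'}(G)\le k$, there is a set $X$ of at most $c(H')\,k\log(k+1)$ vertices such that $G-X$ is $H'$-minor free, and so has treewidth less than $w(h)$. Apply Lemma~\ref{lem:tree} in $G-X$, taking $k+1$ copies of the family of $C$-models for each component $C$ of $H$. The first outcome would give $k+1$ disjoint $H$-models. Thus at most $h(k+1)w(h)\le2hw(h)k$ further vertices meet all remaining models of some component of $H$, and hence all remaining $H$-models. We can therefore take $c(H):=c(H')+2hw(h)$.
\end{proof}

\section{Dense graphs}\label{sec:dense}

Fiorini, Joret, Theis, and Wood~\cite{FJTW}, building on Kostochka and Pyber~\cite{KP}, proved that graphs of large average degree have clique models of logarithmic size; see also~\cite{Mont}. We prove a version with polynomial constants. As in~\cite{FJTW}, we grow a shallow tree and take one branch set from it. The difference is that a vertex receives children only if it gains many, as in greedy constructions of trees with many leaves~\cite{KW}. This makes the graph induced by the leaves almost as dense as the original graph.

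\begin{lemma}\label{lem:small}
Let $h,n\ge1$. A graph with $n$ vertices and at least $16h^2n$ edges has a $K_h$-model of size at most $5h^3\log n$.
\end{lemma}

\begin{proof}
Note that $n\ge2$, and put $q:=4h$. We show by induction on $t=1,\dots,h$ that every non-empty subgraph $F$ with $\|F\|\ge4qt|F|$ has a $K_t$-model whose branch sets each have at most $5h^2\log n$ vertices. For $t=1$ a single vertex will do.

Let $t\ge2$ and $\rho:=4qt\le q^2$. We may take $F$ minimal, so that every set $S\subseteq V(F)$ is incident with at least $\rho|S|$ edges of $F$. Degrees and neighbors below refer to $F$.

We grow a rooted tree in rounds, starting from an arbitrary root. In each round we consider, one after another, the vertices $v$ that were in the tree when the round began. If more than $\deg(v)/q$ neighbors of $v$ lie outside the current tree, we add all of these as children of $v$. The root receives children in the first round. Let $S_j$ be the vertex set after $j$ rounds, and stop at the first $i\ge1$ with $|S_i|\le(1+1/q)|S_{i-1}|$. Since $(1+1/q)^{i-1}\le n$ and $(1+1/q)^q\ge2$, the depth of the tree is at most $i\le q\log n+1\le5h\log n$.

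Let $m$ be the number of edges incident with $S_{i-1}$, so that $m\ge\rho|S_{i-1}|\ge(1-1/q)\rho|S_i|$. Each $v\in S_{i-1}$ has at most $\deg(v)/q$ neighbors outside $S_i$, so at most $2m/q$ of these edges leave $S_i$. Each non-leaf $v$ has more than $\deg(v)/q$ children, so at most $q|S_i|$ edges are incident with non-leaves. The subgraph $F'$ induced by the leaves therefore satisfies
\[
\|F'\|\ge(1-2/q)m-q|S_i|\ge(\rho-3\rho/q-q)|S_i|\ge4q(t-1)|F'|.
\]
Take a $K_{t-1}$-model in $F'$ by induction, and pick one vertex from each of its branch sets. The proper ancestors of these vertices form a connected set of size at most $(t-1)i\le5h^2\log n$. This set avoids $F'$ and is adjacent to every branch set, so it completes a $K_t$-model.
\end{proof}

For graphs three times as dense, $n$ can be replaced by $2\tau_H$. This observation takes the place of the kernelization theorem used in~\cite{CHJR}.

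\begin{lemma}\label{lem:dense}
Let $h:=|H|$. A graph $F$ with $\|F\|>48h^2|F|$ has a $K_h$-model of size at most $5h^3\log(2\tau_H(F))$.
\end{lemma}

\begin{proof}
Let $X$ be a set of $\tau_H(F)$ vertices meeting all $H$-models of $F$. By Lemma~\ref{lem:small} we have $\|F-X\|\le16h^2|F|$. So more than $32h^2|F|$ edges are incident with $X$, and in particular $X\ne\emptyset$. Cover $V(F)\setminus X$ by $\lfloor|F|/|X|\rfloor$ possibly empty sets $P$, each of size at most $|X|$. Every edge incident with $X$ lies in one of the graphs $F[X\cup P]$. One of these graphs thus has more than $32h^2|X|$ edges and at most $2|X|$ vertices. Apply Lemma~\ref{lem:small} to it.
\end{proof}

\section{Sparse graphs}\label{sec:sparse}

The \emph{$1$-subdivision} of a graph is obtained by subdividing each edge exactly once. For an integer $a\ge1$, call a graph $J$ \emph{$a$-sparse} if $\|F\|\le a|F|$ whenever $J$ contains $F$ or the $1$-subdivision of $F$ as a subgraph. We start with a standard argument for counting neighborhoods in such graphs; compare~\cite{Gaj}.

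\begin{lemma}\label{lem:thin}
Let $A$ and $B$ be disjoint vertex sets in an $a$-sparse graph $J$. There is a set $B'\subseteq B$ of size at most $a|A|$ such that any two distinct vertices of $A$ with a common neighbor in $B$ have one in $B'$.
\end{lemma}

\begin{proof}
Take a minimal $B'\subseteq B$ with the property concerning common neighbors. For each $b\in B'$, choose a pair in $A$ whose only common neighbor in $B'$ is $b$. These $|B'|$ pairs are distinct, and they form a graph on $A$ whose $1$-subdivision is a subgraph of $J$.
\end{proof}

Given $T\subseteq Z\subseteq V(J)$, let $T^+$ be the set of vertices of $Z$ that belong to $T$, are adjacent to a vertex of $T$, or share a neighbor outside $Z$ with a vertex of $T$. The next proof groups vertices by their first neighbor in a suitable order, an idea taken from the construction of sparse neighborhood covers in~\cite{GKS}.

\begin{lemma}\label{lem:sparse}
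Let $J$ be $a$-sparse, let $K\ge1$, and let $Z\subseteq V(J)$ be a non-empty set such that every vertex outside $Z$ has at most $K$ neighbors in $Z$. Then there is a set $T\subseteq Z$ with $1\le|T|\le K$ and $|T^+|\le65a^7|T|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:thin} to $Z$ and $V(J)\setminus Z$, and call the resulting set $B$. The graph $J':=J[Z\cup B]$ has at most $a(a+1)|Z|\le2a^2|Z|$ edges. Hence the set $Z_0$ of vertices of $Z$ with at most $4a^2$ neighbors in $B$ satisfies $|Z_0|\ge|Z|/2$.

Let $Q$ be the graph on $B$ in which two vertices are adjacent if they have a common neighbor in $Z_0$. Consider a non-empty set $A\subseteq B$. By Lemma~\ref{lem:thin} applied to $A$ and $Z_0$, at most $a|A|$ vertices of $Z_0$ account for all edges of $Q[A]$, so
\[
\|Q[A]\|\le a|A|\binom{4a^2}{2}<8a^5|A|.
\]
Thus $Q[A]$ has a vertex of degree less than $16a^5$. Consequently, $B$ can be ordered so that each vertex has fewer than $16a^5$ earlier neighbors in $Q$.

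Partition $Z_0$ into \emph{classes} by grouping the vertices that have the same first neighbor in $B$; a vertex with no neighbor in $B$ forms a class by itself. Each class has at most $K$ vertices. If $b\in B$ is adjacent to $z\in Z_0$, then the first neighbor of $z$ in $B$ is either $b$ or an earlier neighbor of $b$ in $Q$. So $b$ has neighbors in at most $16a^5$ classes.

Now count the pairs $(T,z)$ where $T$ is a class and $z\in T^+\setminus T$. For each such pair, the choice of $B$ gives an edge $zv$ of $J'$ such that either $v\in T$, or $v\in B$ and $v$ has a neighbor in $T$. An edge inside $Z$ serves at most two pairs, and an edge between $Z$ and $B$ serves at most $16a^5$. Therefore
\[
\sum_T|T^+\setminus T|\le16a^5\|J'\|\le32a^7|Z|\le64a^7\sum_T|T|,
\]
and some class $T$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech}}\label{sec:proof}

\begin{proof}
Let $h:=|H|$ and $w:=w(h)$, and set
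\[
a:=48h^2,\qquad\lambda:=65a^7,\qquad K:=4\lambda w,\qquad\sigma:=\lambda K.
\]
Call a set $Z\subseteq V(G)$ \emph{admissible} if every component $C$ of $G-Z$ is $H$-minor free and satisfies $|N(C)|\le K$. The set $V(G)$ is admissible. Let $Z$ be an admissible set of minimum size, and call the components of $G-Z$ \emph{pieces}.

Since $H$ is connected, every $H$-model is connected, and so a model that meets a piece $C$ also meets $N(C)$. It follows that $Z\ne\emptyset$, and that the following holds for every $Y\subseteq Z$.
\begin{itemize}
\item[$(*)$] $Y$ guards every $H$-model contained in the union of $Y$ and the pieces $C$ with $N(C)\subseteq Y$.
\end{itemize}
Let $J$ be obtained from $G$ by contracting each piece to a single vertex.

\medskip\noindent\textbf{Case 1: $J$ is not $a$-sparse.}
Then $J$ contains a graph $F$ with $\|F\|>48h^2|F|$, or its $1$-subdivision. As $F$ is a minor of $G$, we have $\tau_H(F)\le\tau$. By Lemma~\ref{lem:dense}, $F$ has a $K_h$-model of size at most $\ell:=5h^3\log(2\tau)$. Spanning trees of its branch sets, together with one edge for each pair of branch sets, use at most $\ell+h^2\le2\ell$ edges. Hence $J$ has an $H$-model of size at most $3\ell$.

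Undoing the contractions gives an $H$-model $M$ in $G$. Let $Y$ be the union of $M\cap Z$ and the sets $N(C)$ for the pieces $C$ contained in $M$. By $(*)$, $Y$ guards $M$, and $|Y|\le3\ell K\le\sigma\log(2\tau)$.

\medskip\noindent\textbf{Case 2: $J$ is $a$-sparse.}
Take $T\subseteq Z$ as in Lemma~\ref{lem:sparse} and put $Y:=T^+$, so that $|Y|\le\lambda|T|\le\sigma$. Let $U$ be the union of $T$ and all pieces with a neighbor in $T$. Each of these pieces $C$ has $N(C)\subseteq Y$, and $N(U)\subseteq Y\setminus T$. If $G':=G[U\cup Y]$ contains an $H$-model, then $Y$ guards it by $(*)$ and we are done.

Suppose instead that $G'$ is $H$-minor free, so that its treewidth is less than $w$. Apply Lemma~\ref{lem:tree} in $G'$ to $m:=\lceil|T|/(2w)\rceil$ copies of the family of connected sets with more than $K/2$ vertices in $Y$. There are no $m$ disjoint such sets, because $mK/2\ge\lambda|T|\ge|Y|$. We thus obtain a set $S\subseteq V(G')$ with
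\[
|S|\le(m-1)w<|T|/2\le K/2
\]
such that each component of $G'-S$ has at most $K/2$ vertices in $Y$.

We claim that $Z':=(Z\setminus T)\cup S$ is admissible. Let $C$ be a component of $G-Z'$. Since $N(U)\subseteq Z'$, either $C$ avoids $U$ or $C$ lies in $U$. In the first case $C$ is a piece, because it avoids $Z$ and the pieces outside $U$ avoid $Z'$. In the second case $C$ is a subgraph of $G'$, so it is $H$-minor free, and
\[
N(C)\subseteq Z'\cap V(G')\subseteq S\cup Y.
\]
All vertices of $N(C)\setminus S$ lie in the component of $G'-S$ containing $C$, whence $|N(C)|\le|S|+K/2\le K$. So $Z'$ is admissible. Since $|Z'|<|Z|$, this contradicts the choice of $Z$.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:tw}]
Let $H$ be the $(r+1)\times(r+1)$ grid, whose treewidth is at least $r$. If $\nu_H(G)\ge k$, the models induce the desired subgraphs. Otherwise, by Theorems~\ref{thm:main} and~\ref{thm:grid}, the treewidth of $G$ is less than $c(H)\,k\log(k+1)+w(|H|)$. Both $c(H)$ and $w(|H|)$ are bounded by polynomials in $r$.
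\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
For connected $H$, run the proof in Section~\ref{sec:proof} with $a:=16p^2$. By Lemma~\ref{lem:small}, every $K_p$-minor free graph is $a$-sparse, so only Case~2 occurs. That case works for every value of $a$ and gives a guard of size at most $\sigma$. Inequality~\eqref{eq:tau} then becomes $\tau\le\sigma k$. The passage to disconnected $H$ in Section~\ref{sec:deduce} adds only a term linear in $k$.
\end{proof}

\end{document}
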